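\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\subjclass[2020]{53C43, 53A10, 53C55}
\title[Stability of the fibres of Hopf surfaces]{On stability of the fibres of
Hopf surfaces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which fibres of $\Sp^3\times\Sp^1\to\C P^1$ are stable, for energy
and for area, in the Hermitian metrics $g_\epsilon$ of Chen and Huang. The proof
consists of one Taylor expansion and Wirtinger's inequality. For
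$0\le\epsilon\le1$ every fibre is stable. This strengthens the stability half of
their theorem and shows that the instability half is false as stated. The same
argument proves the instability half for the locally defined metric that enters
their computation, which differs from $g_\epsilon$ by two signs. It also applies
to $\Sp^{2n-1}\times\Sp^1$.
\end{abstract}

\maketitle

\section{Introduction}

A compact holomorphic curve in a K\"ahler manifold minimizes area in its homology
class. When the metric is only Hermitian, the curve may be an unstable critical
point, or not critical at all. The fibres $\T^2_p=\pi^{-1}(p)$ of the Hopf surface
$\pi:\Sp^3\times\Sp^1\to\C P^1$ are a natural test case.

Chen and Huang \cite{CH} studied the inclusions
$f_p:\T^2_p\hookrightarrow\Sp^3\times\Sp^1$ for a family of Hermitian metrics
$g_\epsilon$, $\epsilon\in[0,1]$, whose definition is recalled in Section 2. Let
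$w=x_1+ix_3$ be the affine coordinate on $\C P^1$. Their main theorem
\cite[Theorem 1.2]{CH} makes two assertions.
\begin{itemize}
\item[(S)] The map $f_p$ is a stable harmonic map for $p$ near $w=0$ and near
$w=\infty$, and the fibres over these two points are stable minimal surfaces.
\item[(U)] The map $f_p$ is unstable, both as a harmonic map and as a minimal
surface, on the four rays $x_1x_3=0$, $|w|>\sqrt2$.
\end{itemize}
The rays accumulate at $w=\infty$, so (S) and (U) contradict each other.
\emph{The theorem therefore cannot be proved as stated.} In this note we prove (S)
for all fibres at once, and so disprove (U). The discrepancy arises when the
Hermitian matrix of $g_\epsilon$ is converted to a real one. The real matrix
\cite[(3.3)]{CH} represents a different metric $\hat g_\epsilon$, which exists only
over the chart $w\neq\infty$. For that metric we prove (U) with the stated constant.

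The argument in \cite{CH} computes the inverse metric, the Christoffel symbols and
the curvature, estimates the index form, and uses the Ejiri--Micallef comparison
\cite{EM} to pass from energy to area. We need none of these steps. In suitable
coordinates around a fibre, the second order terms of energy and area can be read
off from the metric, and they coincide on normal fields. The outcome is a necessary
and sufficient condition, Proposition \ref{criterion}. Each stability or instability
statement below follows from it by differentiating one $1$-form.

Apart from \cite{CH}, the closest work known to us is that of Torralbo and Urbano
\cite{TU}. Their study of the Jacobi operator in the Berger spheres
$\Sp^{2n-1}_\tau$, $0<\tau\le1$, shows in particular that a Hopf circle is stable
exactly when $\tau^2\le1/2$. By Theorem \ref{structure}(1), our threshold
$\epsilon=1$ is their threshold, although we do not use their stability results.
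Chen and Huang also mention, in their acknowledgements, earlier work on the fibres of
Hopf surfaces with Vaisman metrics. We have not seen that work. Since $g_\epsilon$
turns out to be Vaisman, it may overlap with Theorem \ref{main}. Our coordinates are
the familiar symmetric gauge for a magnetic field, and Wirtinger's inequality is
used as in Hurwitz's proof of the isoperimetric inequality. A Poincar\'e inequality
without the sharp constant, and a rotating test field, already appear in \cite{CH}.

We now state the results. Throughout,
\[
\kappa=\frac{1+\epsilon^2}{4},
\]
and \emph{stable} means that the second variation is nonnegative. The first theorem
describes the metrics.

\begin{theo}\label{structure}
Let $\epsilon\in[0,1]$.
\begin{enumerate}
\item The metric $g_\epsilon$ is the Riemannian product of the Berger sphere with
$\tau^2=\kappa$ and a circle. The group $U(2)\times U(1)$ acts transitively by
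holomorphic isometries and permutes the fibres.
\item It is Gauduchon and locally conformally K\"ahler, with parallel Lee form.
Distinct values of $\epsilon$ give distinct Aeppli classes.
\item At every point, $R(X,Y,\overline X,\overline Y)>0$ for linearly independent
$(1,0)$-vectors $X,Y$.
\end{enumerate}
\end{theo}

This corrects \cite[Theorem 1.1]{CH}, where the Lee form is said not to be parallel
and the curvature in (3) is said to vanish on two fibres. Part (1) also rules out
the jump, asserted in \cite[Theorem 1.3]{CH}, in the number of holomorphic sections
over those fibres. Our main result is the following.

\begin{theo}\label{main}
For every $\epsilon\ge0$ and every $p\in\C P^1$, the inclusion
$f_p:\T^2_p\hookrightarrow(\Sp^3\times\Sp^1,g_\epsilon)$ is harmonic, and its image
is flat and totally geodesic. If $\epsilon\le1$, every $f_p$ is a stable harmonic
map and a stable minimal embedding. If $\epsilon>1$, every $f_p$ is unstable in both
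senses.
\end{theo}

Stable and unstable fibres do coexist for other metrics. In the next theorem all
fibres are harmonic and totally geodesic, and the two notions of stability agree.

\begin{theo}\label{mixed}
Let $\epsilon\in[0,1]$.
\begin{enumerate}
\item For the metric $\hat g_\epsilon$ on $\pi^{-1}(\C)$ given by
\cite[(3.3)]{CH}, the fibre over $w$ is stable if and only if
\[
(1+\epsilon^2)\max\{|x_1^2-x_3^2|,\ 2|x_1x_3|\}\le2 .
\]
In particular it is stable for $|w|\le1$ and unstable on the rays in {\rm(U)}.
\item For every open set $W\subset\C P^1$ there is a Gauduchon metric on
$\Sp^3\times\Sp^1$, in the Aeppli class of $g_\epsilon$, whose unstable fibres are
exactly those over $W$.
\end{enumerate}
\end{theo}

The proof of Theorem \ref{main} uses only Propositions \ref{metric} and
\ref{criterion}. Section 4 treats $\Sp^{2n-1}\times\Sp^1$, and the Appendix compares
$g_\epsilon$ with $\hat g_\epsilon$ entry by entry. All references to \cite{CH} are
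to the arXiv version.

\section{The Hermitian metrics $g_\epsilon$ on $\Sp^3\times\Sp^1$}

\subsection{The complex structure}
Write points of $\Sp^3\times\Sp^1\subset\C^2\times\C$ as $(z,z')$, with
$z=(z_0,z_1)$ and $z'=e^{i\phi}$, so that $\pi(z,z')=[z]$. Let
$\T^2=\R^2/2\pi\mathbb Z^2$, with coordinates $s=(s_1,s_2)$. The set $\{z_0\ne0\}$
is identified with $\T^2\times\C$ by
\begin{equation}\label{chart}
z=A^{-1/2}e^{is_1}(1,w),\qquad \phi=s_2-\tfrac12\log A,\qquad A=1+|w|^2 .
\end{equation}
The functions $\zeta=s_1+is_2$ and $w$ are holomorphic coordinates for the
Calabi--Eckmann complex structure \cite{CE}. Exchanging $z_0$ and $z_1$ gives a
second chart. In the notation of \cite[(3.1)]{CH}, $w=w_1$ and
$\zeta=2\pi w_0=2\pi(x_0+ix_2)$.

\subsection{The metrics}
Chen and Huang measure a $(1,0)$-vector by pushing it forward to $\C^2\times\C$,
taking the $(1,0)$-part, and weighting the last factor by $\epsilon^2$. That is,
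\[
g_\epsilon=|\partial z|^2+\epsilon^2|\partial z'|^2 .
\]
We regard this as a quadratic form on real tangent vectors, for any $\epsilon\ge0$.
The Riemannian metrics in \cite{CH} carry an extra factor $\frac12$. We drop it,
since it does not affect stability.

Let $\alpha=\im\sum\bar z_k\,dz_k$. Let $h=|dw|^2/A^2$ be the Fubini--Study metric
and $\sigma=\frac i2\partial\bar\partial\log A=A^{-2}dx_1\wedge dx_3$ its K\"ahler
form. We use the same letters for their pullbacks by $\pi$.

\begin{prop}\label{metric}
Set $\eta=\alpha+i\,d\phi$. Then
\begin{equation}\label{g}
g_\epsilon=\kappa|\eta|^2+h=(\kappa\alpha^2+h)+\kappa\,d\phi^2 .
\end{equation}
In the chart \eqref{chart}, $\eta=d\zeta-i\,\partial\log A$. In particular
$d\eta=2\sigma$.
\end{prop}

\begin{proof}
We have $\partial\log A=\bar w\,dw/A$. By \eqref{chart},
$\alpha=ds_1+\im\partial\log A$ and $d\phi=ds_2-\re\partial\log A$, which gives the
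local formula for $\eta$. Also by \eqref{chart},
\[
\partial z'=\tfrac12z'\eta,\qquad
\partial z=\left(\tfrac i2d\zeta-\tfrac12\partial\log A\right)z+z_0\,(0,dw).
\]
The Hermitian product of $z_0(0,dw)$ with the unit vector $z$ is $\partial\log A$.
Hence the component of $\partial z$ along $z$ is $\frac i2\eta$, and the orthogonal
component has squared norm $|dw|^2/A-|\bar w\,dw|^2/A^2=h$. This proves \eqref{g} on
the chart, and everywhere by continuity.
\end{proof}

\subsection{Symmetry, fundamental forms and curvature}

\begin{proof}[Proof of Theorem \ref{structure}]
(1) The bracket in \eqref{g} is the Berger metric. The group $U(2)\times U(1)$
preserves $\eta$ and covers holomorphic isometries of $(\C P^1,h)$. So it preserves
$g_\epsilon$. It also preserves the $(1,0)$-forms, which are spanned by $\eta$ and
the $(1,0)$-forms of the base.

(2) The fundamental form is $\omega=\kappa\,\alpha\wedge d\phi+\sigma$, so
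$d\omega=2\kappa\,\sigma\wedge d\phi=2\kappa\,d\phi\wedge\omega$. The Lee form is
thus a constant multiple of $d\phi$, which is closed, and parallel by (1). Taking
$(1,2)$-parts gives $\bar\partial\omega=i\kappa\,\sigma\wedge\bar\eta$, so
$\partial\bar\partial\omega=2i\kappa\,\sigma\wedge\sigma=0$. Since $\sigma$ is a
closed $(1,1)$-form, Stokes' theorem shows that
$\int\omega\wedge\sigma=\kappa\int\alpha\wedge d\phi\wedge\sigma$ depends only on
the Aeppli class of $\omega$. The last integrand is a volume form, so the class
determines $\kappa$.

(3) A change of basis multiplies $R(X,Y,\overline X,\overline Y)$ by a positive
number. So take $X=e_1-ie_2$ and $Y=e_3-ie_4$, where the frame is orthonormal, $e_1$
is tangent to the Hopf circle and $e_2$ to the factor $\Sp^1$. Curvature terms
containing $e_2$ vanish. What remains is the sum of the sectional curvatures of
$e_1\wedge e_3$ and $e_1\wedge e_4$. In a Berger sphere, each plane containing the
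Hopf direction has curvature $\tau^2$ (see \cite[Section 2]{TU}). The sum is
therefore $2\kappa>0$.
\end{proof}

\section{Stability of the fibres for energy and for area}

\subsection{A stability criterion}
For a skew bilinear form $F$ on a Euclidean space, let $\|F\|$ be the maximum of
$F(e,e')$ over orthonormal pairs. Then $|F(X,Y)|\le\|F\|\,|X|\,|Y|$ for all $X,Y$.

\begin{prop}\label{criterion}
Let $h$ be any Riemannian metric on an open set $\Omega\subset\R^m$, $m\ge2$. Let
$\beta_1,\beta_2$ be real $1$-forms on $\Omega$ and let $\kappa>0$ be a constant.
Give $\T^2\times\Omega$ the metric
\[
g=\kappa(ds_1+\beta_1)^2+\kappa(ds_2+\beta_2)^2+h .
\]
For $p\in\Omega$ put $F_j=(d\beta_j)_p$. Then $f_p(s)=(s,p)$ is harmonic, with flat
and totally geodesic image. Its stability for energy and its stability for area are
each equivalent to
\begin{equation}\label{cond}
\kappa\|F_1\|\le1\quad\text{and}\quad\kappa\|F_2\|\le1,
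\end{equation}
where the norms are taken with respect to $h_p$.
\end{prop}

\begin{proof}
\emph{Coordinates.} Choose affine coordinates $y$ centred at $p$ with
$h=|dy|^2+O(|y|)$. In the Taylor expansion of $\beta_j$, the constant term and the
symmetric part of the linear term add up to $dq_j$, for a quadratic polynomial $q_j$
with $q_j(0)=0$. The skew part of the linear term is $\frac12F_j(y,dy)$. Replacing
$s_j$ by $s_j+q_j(y)$, which does not change $f_p$, we may assume
\[
\beta_j=\tfrac12F_j(y,dy)+O(|y|^2).
\]

\emph{Expansion.} A variation field along $f_p$ is a smooth map
$(u,v):\T^2\to\R^2\times\R^m$, and it is normal exactly when $u=0$. It is realized
by $f^t(s)=(s+tu(s),\,tv(s))$, for which
\begin{equation}\label{pull}
(f^t)^*g=\kappa\sum_{j=1}^2\Big(ds_j+t\,du_j+\tfrac{t^2}2F_j(v,dv)\Big)^2
+t^2|dv|^2+O(t^3).
\end{equation}
The energy density is half the trace of \eqref{pull} in the coordinates $s$. Write
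$\partial_j=\partial/\partial s_j$. Since $\int_{\T^2}\partial_ju_j\,ds=0$, we get
\[
E(f^t)=4\pi^2\kappa+\frac{t^2}2\Big(\kappa\int_{\T^2}|\nabla u|^2ds+Q(v)\Big)+O(t^3),
\]
where
\[
Q(v)=\sum_{j=1}^2\int_{\T^2}\Big(|\partial_jv|^2+\kappa F_j(v,\partial_jv)\Big)ds .
\]
So $f_p$ is harmonic. At a critical point the second variation depends only on the
variation field. Hence $f_p$ is stable for energy if and only if $Q\ge0$.

For $u=0$ the matrix of \eqref{pull} has the form $\kappa I+t^2B+O(t^3)$. Thus the
fibre is flat, and it is totally geodesic because there is no term linear in $t$.
The area density is $\kappa+\frac{t^2}2\tr B+O(t^3)$, which equals the energy density
up to $O(t^3)$. So stability for area is also equivalent to $Q\ge0$.

\emph{The sign of $Q$.} On a circle where only $s_j$ varies, let $v_0$ be the mean
of $v$. Wirtinger's inequality says that
$\int|v-v_0|^2ds_j\le\int|\partial_jv|^2ds_j$. With the Cauchy--Schwarz inequality
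it gives
\[
\Big|\int F_j(v,\partial_jv)\,ds_j\Big|
=\Big|\int F_j(v-v_0,\partial_jv)\,ds_j\Big|
\le\|F_j\|\int|\partial_jv|^2ds_j .
\]
So \eqref{cond} implies $Q\ge0$. Conversely, choose orthonormal $e,e'$ with
$F_j(e,e')=-\|F_j\|$. The field $v=e\cos s_j+e'\sin s_j$ has
$Q(v)=4\pi^2(1-\kappa\|F_j\|)$, so $Q\ge0$ implies \eqref{cond}.
\end{proof}

\subsection{Application to the Hopf surface}
With $\beta=\beta_1+i\beta_2$, the metric in Proposition \ref{criterion} is
$\kappa|d\zeta+\beta|^2+h$. The conformal structure used there for the energy is
that of the holomorphic coordinate $\zeta$ on the fibre.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{metric}, $g_\epsilon$ has this form in each of the two charts,
with $d\beta=2\sigma$. So $\|F_1\|=2$ and $F_2=0$ at every point. Condition
\eqref{cond} reads $2\kappa\le1$, that is, $\epsilon\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
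(1) As checked in the Appendix, the matrix \cite[(3.3)]{CH} is that of
\begin{equation}\label{ghat}
\hat g_\epsilon=\kappa\,|d\zeta+\hat\beta|^2+h,\qquad \hat\beta=\frac{i\,w\,dw}{A}.
\end{equation}
Here $d\hat\beta=-iw^2A^{-2}d\bar w\wedge dw=2w^2\sigma$. So
$\|F_1\|=2|x_1^2-x_3^2|$ and $\|F_2\|=4|x_1x_3|$, and \eqref{cond} is the stated
inequality. Its left side is at most $2|w|^2$, and it equals
$(1+\epsilon^2)|w|^2$ when $x_1x_3=0$. This gives the last sentence of (1).

(2) Choose a smooth function $\rho\ge0$ on $\C P^1$ with $\{\rho>0\}=W$, and take
the Hermitian metric
\[
g=\kappa|\eta|^2+2\kappa e^{-\rho}h .
\]
Now $\kappa\|F_1\|=e^{\rho}$ and $F_2=0$, so \eqref{cond} fails exactly on $W$. The
fundamental forms of $g$ and $g_\epsilon$ differ by the pullback of a $2$-form on
$\C P^1$. This difference is a closed $(1,1)$-form, and it is exact because
$b_2(\Sp^3\times\Sp^1)=0$. Hence $g$ is Gauduchon and has the same Aeppli class as
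$g_\epsilon$.
\end{proof}

\begin{rem}
By (1), the constant $\sqrt2$ in (U) is optimal for $\hat g_0$. In (2), the choice
$W=\{\sqrt2<|w|<r\}$ gives a metric on the whole Hopf surface that satisfies (S),
and satisfies (U) up to any prescribed finite radius $r$. We do not claim that this
metric is locally conformally K\"ahler.
\end{rem}

\section{Extension to $\Sp^{2n-1}\times\Sp^1$}

Let $n\ge2$. Define the charts by \eqref{chart}, now with $w\in\C^{n-1}$, and by
permuting the $z_k$. As in \cite[Section 4]{CH}, let
$g_\epsilon=|\partial z|^2+\epsilon^2|\partial z'|^2$.

\begin{theo}
Theorem \ref{main} holds for the fibres of $\Sp^{2n-1}\times\Sp^1\to\C P^{n-1}$.
\end{theo}

\begin{proof}
Read $\bar w\,dw$ as $\sum\bar w_k\,dw_k$. The proof of Proposition \ref{metric} is
then unchanged, with $h=|dw|^2/A-|\bar w\,dw|^2/A^2$ the Fubini--Study metric and
$\sigma=\frac i2\partial\bar\partial\log A$ its K\"ahler form. Since
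$\sigma(e,e')=h(Je,e')$, we have $\|\sigma\|=1$. So again $\|F_1\|=2$ and $F_2=0$,
and Proposition \ref{criterion} applies.
\end{proof}

\begin{rem}
The real matrix used in \cite[Section 4.2]{CH} belongs to the complex conjugate of
the Hermitian matrix of $g_\epsilon$. It has the form required in Proposition
\ref{criterion}, with $\hat\beta=i\sum w_k\,dw_k/A$. As $d\hat\beta$ vanishes at
$w=0$, the fibres near $w=0$ are stable for that metric. On
$\{w_2=\dots=w_{n-1}=0\}$ it restricts to \eqref{ghat}, so the destabilizing
variations of Theorem \ref{mixed}(1) persist.
\end{rem}

\section{Appendix}

We compare \eqref{g} and \eqref{ghat} in the real coordinates $x_0,\dots,x_3$ of
\cite{CH}. We have
\begin{align*}
\eta&=\Big(2\pi\,dx_0+\frac{-x_3\,dx_1+x_1\,dx_3}{A}\Big)
+i\Big(2\pi\,dx_2+\frac{-x_1\,dx_1-x_3\,dx_3}{A}\Big),\\
d\zeta+\hat\beta&=\Big(2\pi\,dx_0+\frac{-x_3\,dx_1-x_1\,dx_3}{A}\Big)
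+i\Big(2\pi\,dx_2+\frac{x_1\,dx_1-x_3\,dx_3}{A}\Big).
\end{align*}
So the two metrics share the entries
\[
g_{00}=g_{22}=(1+\epsilon^2)\pi^2,\qquad
g_{11}=g_{33}=\frac1{4A}+\frac{3+\epsilon^2|w|^2}{4A^2},\qquad
g_{02}=g_{13}=0 .
\]
With $c=(1+\epsilon^2)\pi/(2A)$, the remaining entries are
\[
(g_{01},g_{03},g_{21},g_{23})=
\begin{cases}
c\,(-x_3,\ x_1,\ -x_1,\ -x_3)&\text{for }g_\epsilon,\\
c\,(-x_3,\ -x_1,\ x_1,\ -x_3)&\text{for }\hat g_\epsilon .
\end{cases}
\]
The first line agrees with the Hermitian matrix \cite[(2.7)]{CH}, whose off-diagonal
entry is $g_{0\bar1}=icw$. The second line is the one printed in \cite[(3.3)]{CH},
apart from the overall factor $\frac12$. It corresponds to the conjugate entry
$-ic\bar w$.

The difference is not a matter of convention, because $\hat g_\epsilon$ does not
extend to a Riemannian metric on $\Sp^3\times\Sp^1$. Indeed, over a real point
$w=x_1$, the real tangent vector $X$ with $dw(X)=A$ and $d\zeta(X)=-ix_1$ has
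$\hat g_\epsilon$-length $1$. But $d\phi(X)=\im\eta(X)=-2x_1$ is unbounded, although
$d\phi$ is a smooth $1$-form on the compact manifold $\Sp^3\times\Sp^1$.

\end{document}
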